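\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\var}{\operatorname{var}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{How much instability does Brownian motion require?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

We prove that a tracer can perform Brownian motion when it is driven by a
real-analytic flow on a compact manifold whose trajectories separate more slowly
than linearly in time, and thus more slowly than those of free particles. We
prove also that a smooth system cannot do without instability altogether: In $D$
dimensions, the sensitivity to initial conditions has a growth exponent of at
least $1/D$. Brownian motion forces a power law, and it forces nothing faster.

\bigskip

The Wiener-like entropy that Gaspard and coworkers~\cite{G} measured for a
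colloidal particle was presented as evidence for microscopic chaos. Grassberger
and Schreiber~\cite{GS} objected that an infinite fluid can supply the same
disorder without local instability, by carrying information in from far away.
They added that such a fluid may still count as chaotic in a weighted metric.
Both points rest on the infinite number of degrees of freedom. Diffusion without
chaos was also seen numerically in models with polygonal scatterers~\cite{DC}.
For the triangle map, a discontinuous map with linear separation, the central
limit theorem is a conjecture supported by simulations~\cite{DE}.

The rigorous results for zero entropy are of two kinds. If the observable may be
rough, Gaussian and Brownian limits can be arranged in any aperiodic ergodic
system, rotations included~\cite{rough}. For smooth observables, Dolgopyat, Dong,
Kanigowski and N\'andori~\cite{DDKN} obtained the classical central limit theorem
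in finitely smooth systems, and Dolgopyat, Fayad and Kanigowski~\cite{DFK} in
analytic flows. The strongest result is that of Colbrook and
Stepanians~\cite{CS}, an analytic flow with zero topological entropy and Brownian
limits for all smooth observables. Each of these smooth examples, however, moves
a homogeneous fibre along hyperbolic directions. Its derivative grows faster than
any power of $t$, in~\cite{CS} at least like a stretched exponential. The entropy
vanishes, but a strong instability remains. We ask how much of it is needed.

Let $\Phi_t$ be a flow on a closed manifold $M$, and let a tracer move with
velocity $v:M\to\R^d$. Its displacement is
\[
   X(t)=\int_0^t v(\Phi_s\xi)\,ds .
\]
We call the tracer {\it Brownian} for a given distribution of the initial point
$\xi$ if, as $T\to\infty$, the process $T^{-1/2}X(Tt)$ converges in law to the
standard Wiener process, in the topology of locally uniform convergence. All
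Riemannian metrics on $M$ are equivalent, so the growth rates below do not
depend on which one is used.

\medskip\noindent{\bf Theorem 1.} {\it For every $d$ there are a real-analytic,
volume preserving, uniquely ergodic flow on a closed manifold $M$ of dimension
$14$ and a real-analytic $v:M\to\R^d$ with the following properties.

(a) $\sup_M\|D\Phi_t\|=o(|t|)$, and $\|f\circ\Phi_t\|_{C^r}=o(|t|^r)$ for every
smooth $f$ and every $r\ge1$.

(b) The tracer is Brownian for every absolutely continuous initial distribution.
Its mean square displacement under the invariant volume is asymptotic to $td$.}

\medskip\noindent{\bf Theorem 2.} {\it Let $\Phi_t$ and $v$ be $C^\infty$ on a
closed manifold of dimension $D$, and let the tracer be Brownian for some initial
distribution. If $\gamma\ge0$ is such that
\begin{equation}\label{sens}
   \|v\circ\Phi_t\|_{C^r}\le C_r(1+|t|)^{\gamma r}
   \qquad\mbox{for all } r\ge1,\ t\in\R,
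\end{equation}
then $\gamma\ge1/D$.}

\medskip
The first theorem achieves (\ref{sens}) with $\gamma=1$. The second excludes in
particular all isometric flows, and hence all smooth quasiperiodic driving. We
know of no earlier smooth example with even polynomial growth, and of no earlier
lower bound. Unlike~\cite{DDKN,DFK,CS}, we prove the limit for one velocity
field, which is what a tracer experiment records, and not for all observables.

Let us first describe the example in words. The noise is read off along the
orbits of a skew shift, where quadratic exponential sums have square root size.
Stage $n$ of the construction moves back and forth along such an orbit at a tiny
speed, and produces diffusion in a finite range of times. Being periodic, this
motion can be undone by a change of coordinates, which frees the orbit for stage
$n+2$. In between, stage $n+1$ runs in a second copy of the system. The skew
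product form is the one used in~\cite{DDKN}, but our fibre has no hyperbolicity.
We borrow the successive changes of coordinates from Anosov and Katok~\cite{AK},
the two alternating Liouville frequencies from Yoccoz and Fayad~\cite{YF}, the
use of one coboundary per scale from~\cite{rough}, and the Gaussian limit of
lacunary series from Salem and Zygmund~\cite{SZ}.

\bigskip

We begin with the frequencies. Write $e(s)=e^{2\pi is}$ and $\T=\R/\Z$. Let
$Q_1<Q_2<\ldots$ be powers of $3$. For $\kappa=0,1$, with congruences taken
modulo $2$, put
\[
   \omega_\kappa=\sum_{n\equiv\kappa}Q_n^{-1},\qquad
   \alpha_\kappa=\sum_{n\equiv\kappa}Q_n^{-3},\qquad
   \nu_n=2^{n+2}Q_n\sum_{l\ge1}Q_{n+2l}^{-1},\qquad
   A_n=\frac{\nu_{n-1}}{\nu_n}.
\]
Then $\nu_n$ lies between $2^{n+2}Q_n/Q_{n+2}$ and twice that number, and
$Q_{n+2}/(4Q_nQ_{n+1})\le A_n\le Q_{n+2}$. The symbol $\Gamma_n$ will stand for
any bound that depends only on $d$, $n$ and $Q_1,\ldots,Q_n$. Finitely many such
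bounds occur for each $n$. We choose each $Q_{n+1}$ so large in terms of its
predecessors that all of them satisfy
\begin{equation}\label{fast}
   \Gamma_n/Q_{n+1}\le2^{-n},\qquad
   \nu_{n-1}^{1/2}\,\Gamma_n\le2^{-n},\qquad
   \Gamma_n/A_n\le2^{-n}.
\end{equation}
Counting $Q_n^{3n}$ among these bounds makes $\omega_\kappa$ and $\alpha_\kappa$
Liouville numbers. The times
\[
   T_{n,j}=2^j/\nu_n,\qquad 1\le j\le n,
\]
taken in lexicographic order, increase at each step by a factor of at least $2$.
Constants denoted by $C$ do not depend on the stage, the time or the initial point.

Fix $\kappa$, and let $B$ be the following map of the points $u=(x,y,p,q)$ of $\T^4$:
\[
   Bu=(x+2\sqrt2,\ y+x+\sqrt2,\ p+2\alpha_\kappa,\ q+p+\alpha_\kappa).
\]
The second and fourth coordinates of $B^lu$ are $y+lx+\sqrt2\,l^2$ and
$q+lp+\alpha_\kappa l^2$. Let $Y$ be $\T^4\times\R$ with $(u,b+1)$ and $(Bu,b)$
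identified, and let $G_s(u,b)=(u,b+s)$ be the suspension flow.

This fibre is driven by the linear flow $\dot\theta=\Omega=(1,\omega_\kappa)$ on
$\T^2$. For $n\equiv\kappa$, $n\ge2$, define the phase
\[
   \sigma_n(\theta)=2^{n+2}(Q_n\theta_2-p_n\theta_1)\bmod 2^{n+2},\qquad
   p_n=Q_n\sum_{l\le n,\ l\equiv\kappa}Q_l^{-1}\in\Z .
\]
It advances with speed $\nu_n$. Choose a trigonometric polynomial $a_n$ of period
$2$ that resembles a sawtooth. Precisely, let $a_n'(s)=\Pi_n(\sin\pi s)$, where
$\Pi_n$ is an odd polynomial, increasing from $-1$ to $1$ on $[-1,1]$, and so
steep that $|a_n'|\ge1-1/n$ at distance at least $1/(4n)$ from $\Z$. A normalised
primitive of $(1-s^2)^N$ with large $N$ will do. On $M_\kappa=\T^2\times Y$ put
\begin{equation}\label{flow}
   \Phi^\kappa_t(\theta,z)=(\theta+t\Omega,\,G_{\tau_t(\theta)}z),\qquad
   \tau_t(\theta)=\int_0^t\tau(\theta+s\Omega)\,ds,\qquad
   \tau=\sum_{n\equiv\kappa}\nu_{n-1}\,a_n'(\sigma_n).
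\end{equation}
On the complex ball of radius $n$, the $n$th term is at most $\nu_{n-1}\Gamma_n$.
So $\tau$ is entire, and the flow is analytic. It preserves $d\theta\,du\,db$.
For later use, set
\[
   \zeta_n=\sum_{2\le l\le n,\ l\equiv\kappa}A_l\,a_l(\sigma_l),\qquad
   \tau_{>n}=\sum_{l>n,\ l\equiv\kappa}\nu_{l-1}\,a_l'(\sigma_l).
\]
Along the flow $\tau=\dot\zeta_n+\tau_{>n}$, and at real points
$|\tau_{>n}|\le2\nu_{n+1}$. The flow of Theorem~1 is
$\Phi_t=\Phi^0_t\times\Phi^1_{ct}$ on $M=M_0\times M_1$, with a constant
$c\in[1,2]$ to be fixed shortly.

Property (a) can be read off from (\ref{flow}). The function $\tau$ and all its
derivatives have mean zero, and the base flow is uniquely ergodic. Hence $\tau_t$
and each of its derivatives are $o(|t|)$, uniformly in $\theta$. To bring
$b+\tau_t$ back to a bounded range we apply $B^l$ with $l=o(|t|)$. This is an
affine map whose matrix has norm $O(1+|l|)$. In local coordinates, every
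derivative of $\Phi_t$ of positive order is therefore $o(|t|)$, and the chain
rule gives (a).

Next we check unique ergodicity. The Fourier coefficients of a $B$-invariant
function in $L^2$ have constant modulus along the orbits of the dual map, so the
function does not depend on $y$ and $q$. It is then constant, because
$1,\sqrt2,\alpha_\kappa$ are rationally independent. Thus $G$ is ergodic. Given
$h>0$, let $t_n$ be a multiple of $Q_n$ nearest to $h/\nu_{n-1}$, with
$n\equiv\kappa$. Then $\nu_{n-1}t_n\to h$, and $t_n\Omega$ is within
$2t_n/Q_{n+2}=O(Q_{n+1}/Q_{n+2})$ of $\Z^2$. By (\ref{fast}), $\zeta_{n-2}$ and
$\tau_{>n}$ contribute $o(1)$ to $\tau_{t_n}$. The remaining contribution is
\[
   A_n\bigl[a_n(\sigma_n+\nu_nt_n)-a_n(\sigma_n)\bigr]
   =\nu_{n-1}t_n\,a_n'(\sigma_n)+O(\Gamma_n/A_n).
\]
Hence $|\tau_{t_n}|\to h$ in measure. For a $\Phi^\kappa$-invariant $f\in L^2$,
the norm $\Delta(\theta,s)$ of $f(\theta,G_s\cdot)-f(\theta,\cdot)$ in $L^2(Y)$
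is continuous and even in $s$. By invariance,
\[
   \Delta(\theta,\tau_{t_n}(\theta))
   =\|f(\theta+t_n\Omega,\cdot)-f(\theta,\cdot)\|_{L^2(Y)},
\]
which tends to zero in $L^2(d\theta)$. So $\Delta(\theta,h)=0$ for almost all
$\theta$ and all rational $h$. Then $f$ depends on $\theta$ alone, and is constant.

A product of two ergodic flows is ergodic if they share no nonzero
eigenfrequency. Each flow has countably many, so we can fix $c\in[1,2]$ such
that $\Phi$ is ergodic. Now $\Phi$ arises from a linear flow on $\T^4$ by two
successive torus extensions. The first adds the coordinates
$(x+2\sqrt2\,b,\ p+2\alpha_\kappa b,\ b)$ of both fibres, and the second adds
their coordinates $(y,q)$. By Furstenberg's theorem~\cite{F}, a compact group
extension of a uniquely ergodic system is uniquely ergodic if the lifted Haar
measure is ergodic. So $\Phi$ is uniquely ergodic.

\bigskip

We turn to the velocity, and take $d=1$ for the moment. Stage $n\ge2$ lives on
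$M_\kappa$ with $\kappa\equiv n$, and has components labelled by
\[
   \mu=(n,i,j,r,k),\qquad 1\le i\le n-1,\quad 1\le j\le n,\quad
   0\le r<2^{j+1},\quad 1\le k\le n^2 .
\]
We write $S=2^i$ and $J=2^j$. The index $i$ decides when a component starts to
contribute to diffusion, and $j$ decides when it stops. Give the components of
stage $n$ distinct harmonics $m=m_\mu$ by using the first powers of $3$ from
$Q_n^3$ on. They are smaller than $Q_{n+1}$ by (\ref{fast}), so no harmonic is
used in two stages. Moreover, $m\alpha_\kappa$ is within $Q_{n+2}^{-2}$ of an
integer. With $g_S(b)=S^{-1}e^{-\pi b^2/S^2}$, put
\[
   F_\mu(u,b)=e(y+mq)\sum_{l\in\Z}g_S(b-l)\,
   e\bigl((\sqrt2+m\alpha_\kappa)l^2+(x+mp)l\bigr).
\]
This function is entire. It is defined on $Y$, because the phase of its $l$th
term is the value of the character $e(y+mq)$ at $B^lu$.

\medskip\noindent{\bf Lemma 1.} {\it Let $f$ be real, with total variation
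$\var f<\infty$ on $\R$, and let it vanish outside an interval of length
$L\le Q_{n+2}$. Then the modulus of $I=\int f(b)F_\mu(u,b)\,db$ depends on $u$
only through $x+mp$. Its mean square over $u$ does not depend on $m$, and}
\[
   |I|^2\le C(\var f)^2\min(L,L^2/S),\qquad
   \int|I|^2du=\int f^2db+O\bigl(S(\var f)^2\bigr).
\]

To prove this we use the bound of Hardy and Littlewood~\cite{HL}: The sum of
$e(\sqrt2\,l^2+\beta l)$ over $N$ consecutive integers is at most $C\sqrt N$ in
modulus, uniformly in $\beta\in\R$. After shifting the interval to the origin,
summation by parts gives the bound $C\sqrt N(1+N^2/Q_{n+2}^2)$ when $\sqrt2$ is
replaced by $\sqrt2+m\alpha_\kappa$. Writing $g_S$ as a superposition of
indicators of intervals, we get
\[
   |F_\mu|\le C\int_0^\infty(1+s)^{1/2}\Bigl(1+\frac{(1+s)^2}{Q_{n+2}^2}\Bigr)
   |g_S'(s)|\,ds\le CS^{-1/2}.
\]
The integral of $F_\mu$ over an interval of length $L\le Q_{n+2}$ is an average,
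with weight $g_S$, of sums of at most $L+1$ consecutive terms. It is thus at most
$C\sqrt{L+1}$, and also at most $CL/\sqrt S$. This proves the first estimate for
indicators, and integration against $df$ proves it in general.

Further, $I$ equals $e(y+mq)$ times a Fourier series in $x+mp$ whose coefficients
have modulus $|(f*g_S)(l)|$. Its mean square is $\sum_l(f*g_S)(l)^2$. For
$b\in[l,l+1]$, the difference $|f(l-s)-f(b)|$ is at most the variation of $f$
within distance $|s|+1$ of $b$. Integrating over $b$ and against $g_S(s)$ gives
$\sum_l\int_l^{l+1}|(f*g_S)(l)-f(b)|\,db\le CS\var f$. Since $|f|\le\var f$, the
second estimate follows.

\medskip
We call the intervals $[l,l+1]$, $l\in\Z$, on which $a_n$ is monotone, {\it
passes}. Different passes run over the same piece of orbit, so we use windows to
hand them to different components. Let $h_n$ be a smooth unimodal function with
values in $[0,1]$, supported in $(0,1)$, and equal to $1$ on
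$[\frac1{4n},1-\frac1{4n}]$. Put
\[
   W^0_\mu(s)=\sum_{l\in\Z}(-1)^l\,h_n(s-r-2Jl).
\]
Let $W_\mu$ be a Fej\'er mean of $W_\mu^0$ within $n^{-1}J^{-3/2}$ of it in $C^1$
norm, the same for all $k$. Both functions change sign under $s\mapsto s+2J$.
Define
\[
   \Psi_\mu(\sigma,z)=\nu_{n-1}^{-1/2}\int_0^\sigma
   W_\mu(s)\,F_\mu(G_{A_na_n(s)}z)\,A_na_n'(s)\,ds,\qquad
   U_\mu(\theta,z)=\Psi_\mu\bigl(\sigma_n(\theta),\,G_{-\zeta_n(\theta)}z\bigr).
\]
The integrand changes sign under the same shift. So $\Psi_\mu$ has period $4J$,
which divides $2^{n+2}$, and $U_\mu$ is a function on $M_\kappa$. With a dot for
the derivative along $\Phi^\kappa$, the velocity is
\[
   v=v_0+\sqrt c\,v_1,\qquad
   v_\kappa=\sum_{\mu:\ n\equiv\kappa}\sqrt{2w_n}\,\Re\dot U_\mu,\qquad
   w_n=\frac1{n^3(n-1)} .
\]

To see that $v$ is analytic, note that $G_{-\zeta_n}z$ moves along $G$ with speed
$\tau_{>n}$. Therefore
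\[
   \dot U_\mu=\nu_{n-1}^{1/2}\,W_\mu(\sigma_n)\,a_n'(\sigma_n)\,
   F_\mu(u,b-\zeta_{n-2})+\tau_{>n}\,(\partial_b\Psi_\mu)(\sigma_n,G_{-\zeta_n}z).
\]
The large amplitude $A_n$ has cancelled from the first term, which contains only
the amplitudes $A_l\le Q_n$ with $l\le n-2$. On the complex ball of radius $n$ in
the coordinates $(\theta,u,b)$, this term is at most $\nu_{n-1}^{1/2}\Gamma_n$.
On the same ball $|\tau_{>n}|\le\nu_{n+1}^{1/2}$ by (\ref{fast}), so the second
term is at most $\nu_{n+1}^{1/2}\Gamma_{n+2}$. Stage $n$ has $\Gamma_n$
components. By (\ref{fast}) again, $\sum_\mu\sqrt{2w_n}\,\dot U_\mu$ converges
uniformly on every complex ball.

The same observation about $G_{-\zeta_n}z$ shows that
\begin{equation}\label{split}
   U_\mu\circ\Phi^\kappa_t-U_\mu=Z_\mu(t)+E_\mu(t),\qquad
   Z_\mu(t)=\Psi_\mu(\sigma_n+\nu_nt,G_{-\zeta_n}z)-\Psi_\mu(\sigma_n,G_{-\zeta_n}z),
\end{equation}
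where $\sigma_n$, $\zeta_n$ and $z$ are taken at time zero, and
$|E_\mu(t)|\le\Gamma_{n+2}\min(1,\nu_{n+1}t)$ for $t\ge0$. Consequently
\begin{equation}\label{err}
   \sum_\mu|E_\mu(t)|^2\le\sum_n\min(\Gamma_{n+2},\,2^{-n}t),
\end{equation}
which is at most $t$, and is $o(t)$ as $t\to\infty$. The main terms $Z_\mu$
diffuse between the times $T_{n-1,i}$ and $T_{n,j}$, in the following sense. Here
$\E$ is the average over the invariant volume.

\medskip\noindent{\bf Lemma 2.} {\it The sum
$V_{nij}(t)=n^{-2}\sum_{r,k}|Z_\mu(t)|^2$ satisfies}
\begin{align}
   V_{nij}(t)\le\sum_r\max_k|Z_\mu(t)|^2
     &\le C\min(t^2/T_{n-1,i},\ t,\ T_{n,j})&&\mbox{\it everywhere},\label{up}\\
   \E\,|V_{nij}(t)/t-1|&\le C\,(1/n+T_{n-1,i}/t)&&\mbox{\it for }0<t<T_{n,j}.
   \label{mean}
\end{align}

For the proof, fix $\theta$ and $b$. The integral defining $Z_\mu(t)$ runs over
an interval of length $\ell=\nu_nt$. Consider its part of length $\ell'$ in one
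pass. The substitution $s\mapsto b-\zeta_n+A_na_n(s)$ turns this part into
$\pm\nu_{n-1}^{-1/2}I$, with $I$ as in Lemma~1. The function $f$ is the window in
the new variable. It does not depend on $u$ or $k$, and $L\le A_n\ell'\le Q_{n+2}$.

Suppose first that $\ell\le4J$, and let $Z^0_\mu$ be $Z_\mu$ with $W^0_\mu$ in
place of $W_\mu$. For $Z_\mu^0$ we have $\var f\le2$. Each pass belongs to one
value of $r$, and each $r$ meets at most three passes. As $\min(L,L^2/S)$ is
superadditive and $A_n\ell=\nu_{n-1}t$, Lemma~1 gives
\begin{equation}\label{z0}
   \sum_r\max_k\sup_u|Z^0_\mu(t)|^2\le C\min(t,\ t^2/T_{n-1,i}).
\end{equation}
For $Z_\mu-Z^0_\mu$ there are $2J$ values of $r$ and at most $4J+1$ passes, with
$\var f\le Cn^{-1}J^{-3/2}$ on each. So this difference obeys (\ref{z0}) with an
extra factor $n^{-2}$ on the right. This proves (\ref{up}) for $\ell\le4J$. For
larger $\ell$ it follows by reducing $\ell$ modulo the period $4J$.

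Now let $t<T_{n,j}$, that is, $\ell<J$. By the bound on the difference, replacing
$Z_\mu$ by $Z^0_\mu$ changes $V_{nij}$ by $O(t/n)$. Each $r$ now meets at most one
pass. For fixed $r$, the $n^2$ variables $|Z^0_\mu|^2$ have a common mean over
$u$, and each is a function of $x+m_\mu p$. They are pairwise independent, since
$(x+mp,x+m'p)$ is uniform on $\T^2$ for $m\ne m'$. Their average therefore differs
from the common mean, in $L^1(du)$, by at most $1/n$ times their supremum. By
(\ref{z0}), these errors add up over $r$ to $O(t/n)$. By Lemma~1, the means add
up to
\[
   \frac1{\nu_n}\int_{\sigma_n}^{\sigma_n+\ell}h_n(s\bmod1)^2\,|a_n'(s)|\,ds
   +O\Bigl(\frac{S(\ell+2)}{\nu_{n-1}}\Bigr).
\]
The last term is $O(tS/A_n+T_{n-1,i})$, and $S/A_n\le1/n$. The integrand lies in
$[0,1]$ and has mean $1-O(1/n)$. Averaging over the uniformly distributed phase
$\sigma_n$ gives (\ref{mean}).

\medskip
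The stages fit together without gaps. Define
\[
   N_n(t)=\frac{\#\{j:T_{n,j}\le t\}}n,\qquad
   \chi_\kappa=\sum_{n\ge2,\ n\equiv\kappa}(N_{n-1}-N_n),\qquad
   R(t)=\sum_{n\ge1}\frac1n\sum_{j\le n}
   \min\Bigl(\frac t{T_{n,j}},\frac{T_{n,j}}t\Bigr).
\]
Here $N_{n-1}(t)-N_n(t)$ is the fraction of pairs $(i,j)$ with
$T_{n-1,i}\le t<T_{n,j}$. It is nonzero for at most two values of $n$, and these
tend to infinity with $t$. The sum $\chi_0+\chi_1$ telescopes, and equals $1$ for
$t\ge T_{1,1}$. Since the times $T_{n,j}$ grow at least geometrically, $R$ is
bounded and tends to zero. Also $|\chi_1(ct)-\chi_1(t)|\le CR(t)$.

Let $V_\kappa=\sum_{\mu:\,n\equiv\kappa}w_n|Z_\mu|^2$, which is the sum over
$n\equiv\kappa$ of the averages of $V_{nij}$ over $(i,j)$. Apply (\ref{mean})
when $T_{n-1,i}\le t<T_{n,j}$, and (\ref{up}) otherwise. This gives
\begin{equation}\label{total}
   V_\kappa(t)\le C\,(1+R(t))\,t,\qquad
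   \E\,|V_\kappa(t)/t-\chi_\kappa(t)|\le CR(t)+o(1)\longrightarrow0 .
\end{equation}

We can now prove (b). Draw the initial point with $b\in[0,1)$ in both fibres, and
let $b$ evolve in $\R$, so that $u$ stays constant. Call the $q$-coordinates of
the two fibres $q_0$ and $q_1$. They are uniform, and independent of each other
and of all other coordinates. They enter $U_\mu$ only through the factor
$e(m_\mu q_\kappa)$. Hence
\begin{equation}\label{lac}
   X(t)=\sum_\mu\Re\bigl[H_\mu(t)\,e(m_\mu q_\kappa)\bigr],
\end{equation}
where the series converges absolutely and the $H_\mu$ do not depend on $q_0,q_1$.
Up to a phase, $H_\mu(t)$ is $\sqrt{2w_n}$ times the increment (\ref{split}) if
$\kappa=0$, and $\sqrt{2w_n/c}$ times that increment at time $ct$ if $\kappa=1$.
Regard $H=(H_\mu)$ as a vector in $\ell^2$. The norm $\|H(t)-H(s)\|$ equals
$\|H(t-s)\|$ evaluated at $\Phi_s\xi$. So (\ref{err}) and (\ref{total}) yield
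\begin{equation}\label{helix}
   \|H(t)-H(s)\|^2\le C|t-s|,\qquad
   \frac{\|H(Tt)-H(Ts)\|^2}{2T}\longrightarrow|t-s|\quad\mbox{in }L^1 .
\end{equation}
In particular $\E X(t)^2=\frac12\E\|H(t)\|^2\sim t$. Each $H_\mu$ is bounded, and
$|H_\mu(t)|^2\le Cw_nt$ by (\ref{err}) and (\ref{up}). Therefore
$\max_\mu|H_\mu(t)|=o(\sqrt t)$, uniformly on $M$.

The $L^4$ norm of a lacunary series is at most a constant times its $L^2$
norm~\cite{SZ}. Applied to (\ref{lac}) with the other coordinates fixed, this
gives $\E|X(t)-X(s)|^4\le C|t-s|^2$. The rescaled paths are thus tight under the
volume, and hence under any absolutely continuous law.

To identify the limit, fix times $t_l$ and real numbers $\lambda_l$, and write
\[
   T^{-1/2}\sum_l\lambda_lX(Tt_l)=\sum_\mu x_\mu,\qquad
   x_\mu=\Re[c_\mu e(m_\mu q_\kappa)].
\]
The sum $\sum|c_\mu|^2$ is uniformly bounded, and $\max|c_\mu|\to0$ uniformly. By
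(\ref{helix}) and polarisation, $\frac12\sum|c_\mu|^2$ tends in probability to
$\Sigma^2=\sum_{l,l'}\lambda_l\lambda_{l'}\min(t_l,t_{l'})$. So does
$\sum x_\mu^2$, because the difference
$\frac12\sum\Re[c_\mu^2e(2m_\mu q_\kappa)]$ has conditional mean square at most
$\sum|c_\mu|^4$. The product $P=\prod(1+ix_\mu)$ is uniformly bounded, and
$e^{ix}=(1+ix)\exp(-x^2/2+O(|x|^3))$. It follows that
\[
   \E\,\bigl|e^{i\sum x_\mu}-e^{-\Sigma^2/2}P\bigr|\longrightarrow0 .
\]
An integer has at most one representation as a signed sum of distinct powers of
$3$. As a Fourier series in $(q_0,q_1)$, the product $P$ therefore has constant
term $1$, and its other coefficients are at most $\max|c_\mu|$ for large $T$.
Trigonometric polynomials in $(q_0,q_1)$, with bounded coefficients depending on
the other coordinates, are dense in $L^1$. Hence $\E(\rho P)\to1$ for every
probability density $\rho$, and $\E(\rho\,e^{i\sum x_\mu})\to e^{-\Sigma^2/2}$.
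These are the characteristic functions of the Wiener process.

For $d>1$, repeat each component $d$ times with fresh harmonics, and use one copy
for each coordinate of $v$. Different coordinates then involve disjoint sets of
indices $\mu$. The same computation applies, and $\Sigma^2$ has no cross terms
between coordinates. This completes the proof of Theorem~1.

\bigskip

We come to the converse. A Brownian path contains oscillations on widely
separated time scales, and products of these oscillations give a large family of
almost orthogonal signals. If the sensitivity is small, all of these signals are
close to a space of piecewise polynomials of low dimension, in the spirit of
Yomdin's approximation~\cite{Yom}. Comparing the two counts will prove Theorem~2.

We may take $d=1$, and we use the letters afresh. Fix an integer $m>D$. Put
$\beta=1/(m+3)$, and fix $0<\epsilon<\beta/3$ and an integer $k\ge3/\beta$. From
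now on $T\to\infty$, and the constants $C,c>0$ may depend on everything except $T$.

Let $h\ne0$ be a smooth real function supported in $(0,1)$ whose Fourier
transform $\hat h$ vanishes at $0$ to an order greater than $2/\epsilon$. A high
derivative of a bump function will do. As $\Lambda\to\infty$,
\[
   \Lambda^{-1/2}\int v(\Phi_s\xi)\,h(s/\Lambda)\,ds
   =-\int\Lambda^{-1/2}X(\Lambda s)\,h'(s)\,ds
\]
converges in law to a nondegenerate Gaussian. For every large $T$ there is thus a
point $\xi$ with $|\int v(\Phi_s\xi)h(s/\Lambda_j)\,ds|\ge1$ at all the scales
$\Lambda_j=T^{j\beta}$, $1\le j\le m$. Choose $\psi\in C_c^\infty(\R)$ equal to
$1$ on $[0,1]$, and define functions on $M$ by
\[
   u_\lambda=T^{-1}\int (v\circ\Phi_s)\,\psi(s/T)\,e(-\lambda s)\,ds .
\]
They are uniformly bounded, and $\|u_\lambda\|_{C^k}\le CT^{\gamma k}$ by
(\ref{sens}). By Plancherel's formula, the integral at scale $\Lambda_j$ equals
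$T\int u_\lambda(\xi)\,\overline{\hat h(\Lambda_j\lambda)}\,\Lambda_j\,d\lambda$.
The frequencies with $\Lambda_j|\lambda|$ outside $[T^{-\epsilon},T^\epsilon]$
contribute $o(1)$. So there are $\lambda_j$ such that, with $u_j=u_{\lambda_j}$,
\begin{equation}\label{freq}
   T^{-j\beta-\epsilon}\le|\lambda_j|\le T^{-j\beta+\epsilon},\qquad
   |u_j(\xi)|\ge c/T .
\end{equation}

We next find a long piece of the orbit on which each $u_j$ is almost a pure
oscillation. The amplitude
\[
   f_j(z)=e(-\lambda_jTz)\,u_j(\Phi_{Tz}\xi)
   =T^{-1}\int v(\Phi_s\xi)\,\psi(s/T-z)\,e(-\lambda_js)\,ds
\]
has derivatives bounded uniformly in $T$. On $[0,T^{-\beta}]$ it is within
$O(T^{-3})$ of its Taylor polynomial $P_j$ of degree less than $k$ at the origin.
Choose $z_0\in[0,T^{-\beta}/2]$ at distance at least $cT^{-\beta}$ from the at most
$mk$ complex zeros of $P_1,\ldots,P_m$. Each zero $\rho$ then satisfies
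$|\rho|\le C|z_0-\rho|$. Factorising $P_j$, we get
$|P_j(z_0)|\ge c|P_j(0)|\ge c/T$, and $P_j(z)/P_j(z_0)=1+O(T^{-\beta})$ for
$|z-z_0|\le T^{-2\beta}$. With $\xi_0=\Phi_{Tz_0}\xi$ and $T_1=T^{1-2\beta}$ this
means
\begin{equation}\label{pure}
   |u_j(\xi_0)|\ge c/T,\qquad
   \frac{u_j(\Phi_t\xi_0)}{u_j(\xi_0)}=e(\lambda_jt)\bigl(1+O(T^{-\beta})\bigr)
   \quad\mbox{for }0\le t\le T_1 .
\end{equation}

Partition $M$ into $O(T^{(\gamma+\beta)D})$ measurable cells, each contained in a
coordinate cube of side $T^{-\gamma-\beta}$. On each cell, $u_j$ is within
$O(T^{-\beta k})=O(T^{-3})$ of a polynomial of degree less than $k$. Hence
$u_j/u_j(\xi_0)$ is within $O(T^{-2})$ of a piecewise polynomial $p_j$, and
$p_j(\Phi_t\xi_0)$ obeys the same asymptotic formula as in (\ref{pure}). Put
$N=\lfloor T^{\beta-3\epsilon}\rfloor$. For every $a\in\{0,\ldots,N-1\}^m$,
\[
   \prod_jp_j(\Phi_t\xi_0)^{a_j}=e(t\,a\cdot\lambda)\bigl(1+O(T^{-3\epsilon})\bigr),
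   \qquad 0\le t\le T_1 .
\]
These products are piecewise polynomials of degree at most $kmN$, evaluated along
the orbit. They span a subspace $\mathcal L$ of $L^2([0,T_1],dt/T_1)$ with
$\dim\mathcal L\le CT^{(\gamma+\beta)D}N^D$.

The $N^m$ exponentials $e(t\,a\cdot\lambda)$, on the other hand, are almost
orthonormal. If $a$ and $a'$ first differ at the index $j$, then (\ref{freq}) gives
\[
   |(a-a')\cdot\lambda|\ge T^{-j\beta-\epsilon}(1-mT^{-\epsilon})
   \ge\delta:=\tfrac12T^{-m\beta-\epsilon}.
\]
Since $T_1\delta=\frac12T^{\beta-\epsilon}$, the moduli of the off-diagonal
entries in any row of their Gram matrix add up to
$O(\log T/(T_1\delta))=o(1)$. The Gram matrix thus has norm $1+o(1)$. Expanding in
an orthonormal basis of $\mathcal L$, we see that the squared norms of the
projections of the exponentials onto $\mathcal L$ add up to at most
$(1+o(1))\dim\mathcal L$. But each projection has norm $1-o(1)$. Therefore
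$N^m\le CT^{(\gamma+\beta)D}N^D$, and so
\[
   (m-D)(\beta-3\epsilon)\le(\gamma+\beta)D .
\]
Letting $\epsilon\to0$ gives $\gamma D\ge(m-2D)/(m+3)$. Letting $m\to\infty$
proves Theorem~2.

\bigskip

For experiments of the type of~\cite{G}, the conclusion is the following. In our
example, the rescaled record has in the limit the same pattern probabilities as a
Wiener process, at every fixed resolution and block length. The same then holds
for the entropy estimates formed from them. Yet by (a) all Lyapunov exponents
vanish at every point, and so does the topological entropy. There is also no
infinite reservoir of the kind invoked in~\cite{GS}. A Brownian scaling limit
thus cannot certify even linear separation of trajectories. What it does certify,
for a smooth system of finite dimension, is the power law of Theorem~2.

Two questions remain open. We do not know the smallest possible exponent in
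(\ref{sens}), which for $D=14$ lies between $1/14$ and $1$. And Theorem~2 concerns
the derivatives of all orders together, so it does not decide whether the first
derivative alone can stay bounded.

\begin{thebibliography}{99}
\bibitem{G}
Gaspard, P., {\sl et al.} {\em Nature} {\bf 394}, 865--868 (1998).

\bibitem{GS}
Grassberger, P., \& Schreiber, T.
Does mesoscopic disorder imply microscopic chaos? Preprint (1999);
{\em Nature} {\bf 401}, 875--876 (1999).

\bibitem{DC}
Dettmann, C.P., Cohen, E.G.D., \& van Beijeren, H.
{\em Nature} {\bf 401}, 875 (1999);
Dettmann, C.P., \& Cohen, E.G.D. {\em J.\ Stat.\ Phys.} {\bf 101}, 775 (2000);
Cecconi, F., del-Castillo-Negrete, D., Falcioni, M., \& Vulpiani, A.
{\em Physica} {\bf D 180}, 129 (2003).

\bibitem{DE}
Degli Esposti, M. arXiv:2610.34179 (2026).

\bibitem{rough}
Burton, R., \& Denker, M. {\em Trans.\ Amer.\ Math.\ Soc.} {\bf 302}, 715 (1987);
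Lacey, M.T. {\em J.\ Anal.\ Math.} {\bf 61}, 47 (1993);
Voln\'y, D. {\em Trans.\ Amer.\ Math.\ Soc.} {\bf 351}, 3351 (1999);
Kosloff, Z., \& Voln\'y, D. arXiv:2610.22073 (2026).

\bibitem{DDKN}
Dolgopyat, D., Dong, C., Kanigowski, A., \& N\'andori, P.
{\em Invent.\ Math.} {\bf 230}, 31 (2022); arXiv:2006.02191.

\bibitem{DFK}
Dolgopyat, D., Fayad, B., \& Kanigowski, A. arXiv:2210.10121 (2022).

\bibitem{CS}
Colbrook, M.J., \& Stepaniants, G. arXiv:2612.15404 (2026).

\bibitem{AK}
Anosov, D.V., \& Katok, A.B. {\em Trans.\ Moscow Math.\ Soc.} {\bf 23}, 1 (1970).

\bibitem{YF}
Yoccoz, J.-C. {\em Ast\'erisque} {\bf 231} (1995), Appendix~1;
Fayad, B. {\em Ergod.\ Theory Dyn.\ Syst.} {\bf 22}, 437 (2002).

\bibitem{SZ}
Salem, R., \& Zygmund, A. {\em Proc.\ Natl.\ Acad.\ Sci.\ USA} {\bf 33}, 333 (1947);
Zygmund, A. {\em Trigonometric Series}, Vol.~I, Ch.~V, \S8
(Cambridge University Press, 1959).

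\bibitem{F}
Furstenberg, H. {\em Amer.\ J.\ Math.} {\bf 83}, 573 (1961);
{\em Recurrence in Ergodic Theory and Combinatorial Number Theory}, Ch.~3
(Princeton University Press, 1981).

\bibitem{HL}
Hardy, G.H., \& Littlewood, J.E. {\em Acta Math.} {\bf 37}, 193 (1914);
Fiedler, H., Jurkat, W., \& K\"orner, O. {\em Acta Arith.} {\bf 32}, 129 (1977).

\bibitem{Yom}
Yomdin, Y. {\em Israel J.\ Math.} {\bf 57}, 285 (1987).
\end{thebibliography}
\end{document}
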